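\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}

\newenvironment{entry}
{\begin{list}{X}{\setlength{\labelwidth}{55pt}
\setlength{\leftmargin}{\labelwidth}
\addtolength{\leftmargin}{\labelsep}
\setlength{\itemsep}{.4pc}}}
{\end{list}}

\begin{document}

\title[Corona estimates for smooth subalgebras of $H^\infty$]
{A short proof of the corona estimates\\ for smooth subalgebras of $H^{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


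\begin{abstract}
Let $\p^{-n}H^\infty$ be the algebra of analytic functions in the disc whose
derivatives up to order $n$ are bounded. Sasane and Treil proved a corona theorem
for this algebra, with an estimate independent of the number of generators. We
give a short self-contained proof, with the explicit bound
$(176\,\delta^{-4})^{n+1}$. For $n=0$ we use one subharmonic function and the
Hahn--Banach theorem. Every other $n$ follows by one dilation and one division.
We also give a short proof that the best estimate does not change when the
derivatives are required to be continuous on an open part of the circle.
\end{abstract}

\maketitle

\tableofcontents

\section*{Notation}

\begin{entry}
\item[$\D$, $\T$, $m$] the open unit disc, its boundary, and arc length on $\T$
divided by $2\pi$;

\item[$\p$, $\pb$] $\p=\frac12(\p_x-i\p_y)$ and $\pb=\frac12(\p_x+i\p_y)$, so
that $4\p\pb$ is the Laplacian;

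\item[$a\cdot b$, $\langle a,b\rangle$] for $a,b\in\ell^2$, the sums
$\sum a_kb_k$ and $\sum a_k\overline{b_k}$;

\item[$a\wedge b$] the square summable family $(a_jb_k-a_kb_j)_{j<k}$;

\item[$|\cdot|$, $\|\cdot\|_p$] the Hilbert space norm of a vector, and the
$L^p(m)$ norm of a scalar or vector function;

\item[$H^p$, $H^p(\ell^2)$] the scalar and $\ell^2$-valued Hardy spaces, whose
elements are identified with their boundary values;

\item[$P_+$, $P_-$] the orthogonal projection of $L^2(\ell^2)$ onto
$H^2(\ell^2)$, and $I-P_+$;

\item[$F_r$] the dilation $F_r(z)=F(rz)$, $0<r<1$.
\end{entry}

\section{Introduction}

This paper concerns the size of the solutions of the Bezout equation
\begin{equation}\label{bezout}
g\cdot f=\sum_k g_kf_k\equiv1
\end{equation}
in the following algebras.

\begin{df}
Let $n\ge0$ be an integer and let $S\subset\T$ be open. The algebra
$\p^{-n}H^\infty$ consists of the analytic functions $F$ in $\D$ for which
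\begin{equation}\label{norm}
\|F\|:=\sum_{j=0}^n\frac{1}{j!}\|F^{(j)}\|_\infty<\infty .
\end{equation}
Its closed subalgebra $\p^{-n}A_S$ consists of those $F$ for which
$F,F',\dots,F^{(n)}$ extend continuously to $\D\cup S$. We write $\p^{-n}A$ when
$S=\T$, and we drop the symbol $\p^{-n}$ when $n=0$. If $\cA$ is one of these
algebras, $\cA(\ell^2)$ is defined by the same conditions on $\ell^2$-valued
functions, continuity being understood in norm.
\end{df}

Motivated by Nikolski's work on the visibility of the spectrum \cite{Nik99} and
by control theory, Sasane and Treil \cite[Theorem 2.1]{ST} proved the following.
If $f\in\p^{-n}H^\infty(\ell^2)$, $\|f\|\le1$ and $|f|\ge\delta>0$ in $\D$, then
\eqref{bezout} has a solution with $\|g\|\le C(\delta,n)$. They also showed that
the best constant is the same for $\p^{-n}H^\infty$, $\p^{-n}A$ and $\p^{-n}A_S$.
The case $n=0$ of their theorem is Carleson's corona theorem \cite{Car}, in the
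form for infinitely many functions due to Rosenblum \cite{Ros} and Tolokonnikov
\cite{Tol80}. Other corona theorems for smooth functions were obtained by
Tolokonnikov \cite{Tol91}. More recently Nikolski \cite{Nik17} used the
Uchiyama--Wolff scheme to study the growth of such constants as $\delta\to0$.

The proof in \cite{ST} carries all $n$ derivatives through Wolff's argument. It
uses a predual of a Sobolev space, a matrix $\pb$-equation, repeated integration
by parts, Carleson measures and factorization in $H^1$. The equality of the
constants is then obtained from their continuity in $\delta$, approximate analytic
continuation across $S$, and estimates for conformal maps of nearly circular
domains.

We prove both results in full, using none of these tools and assuming no corona
theorem. The main observation is that the derivatives can be left out of the
corona argument altogether. If $n\ge1$ and $\gamma$ is any solution of
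\eqref{bezout} bounded by $M$, then
\[
g=\frac{\gamma_r}{\gamma_r\cdot f},\qquad r=1-\frac1{8M},
\]
is a solution with $\|g\|\le(16M)^{n+1}$. A bounded solution, in turn, comes from
the mean value inequality for one explicit subharmonic function.

Several ingredients have earlier sources. Dilation followed by division is used in
\cite[Section 3]{ST}, with $r\to1$, to pass from $\p^{-n}H^\infty$ to its
subalgebras. Treil and Wick \cite{TW12} perturb and divide quantitatively, with a
partition of unity, to obtain solutions depending smoothly on a parameter. Here
$r$ is fixed in terms of $M$, and the dilation produces the smoothness in $z$.

Our treatment of $n=0$ is a compressed form of Wolff's duality proof
\cite[Chapter VIII]{Gar}, and the exponential weight in it is that of Uchiyama's
lemma \cite[Appendix 3]{Nik86}. See \cite{TW09} for a related use of subharmonic
majorants. The compression consists in replacing the usual integral estimates by a
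single pointwise inequality, in the manner of Bellman function proofs such as
\cite{SV}. Finally, the gluing in Section \ref{s3} combines the device of Meyers
and Serrin \cite{MS} with an analytic correction of the kind familiar in bounded
approximation, see \cite{DGG,Str}.

\medskip
\noindent{\bf Plan of the paper.}
Section \ref{s2} contains the complete proof of the main result, Theorem
\ref{main}. In Section \ref{s3} we prove the equality of the best constants. We
obtain it in a stronger form, for each $f$ separately.

\section{The corona estimate for $\p^{-n}H^\infty$}\label{s2}

\begin{theorem}\label{main}
Let $n\ge0$ and $0<\delta\le1$. Suppose that $f\in\p^{-n}H^\infty(\ell^2)$,
$\|f\|\le1$, and $|f(z)|\ge\delta$ for all $z\in\D$. Then there is
$g\in\p^{-n}H^\infty(\ell^2)$ such that
\[
g\cdot f\equiv1\quad\text{in }\D,\qquad \|g\|\le(176\,\delta^{-4})^{n+1}.
\]
\end{theorem}

Finite tuples are included: pad $f$ with zeros and discard the corresponding
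entries of $g$.

\subsection{Preliminaries}
Expanding the left side gives Lagrange's identity
\begin{equation}\label{lagrange}
\langle a\wedge b,a\wedge c\rangle
=|a|^2\langle b,c\rangle-\langle b,a\rangle\langle a,c\rangle .
\end{equation}
In particular $|a\wedge b|\le|a|\,|b|$. We also need the usual normal families
argument.

\begin{lemma}\label{limit}
Let $f\in\p^{-n}H^\infty(\ell^2)$. If for every $r\in(0,1)$ the equation
$g^r\cdot f_r\equiv1$ has a solution with $\|g^r\|\le K$, then $g\cdot f\equiv1$
has a solution with $\|g\|\le K$.
\end{lemma}

\begin{proof}
By Montel's theorem and diagonalization, along some sequence $r\to1$ every entry
of $g^r$ converges locally uniformly. Call the limit $g$. For $z\in\D$ and $j\le n$
the vectors $(g^r)^{(j)}(z)$ are bounded, so they converge weakly to $g^{(j)}(z)$.
Hence $\|g\|\le K$. Since $f_r(z)\to f(z)$ in norm, $g(z)\cdot f(z)=1$.
\end{proof}

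\subsection{A subharmonic function}

\begin{lemma}\label{key}
Let $f$ and $h$ be $\ell^2$-valued functions analytic near $\overline\D$, with
$\delta\le|f|\le1$ on $\overline\D$ and $h(0)=0$. Then
\begin{equation}\label{keyineq}
\left|\int_\T\frac{\langle h,f\rangle}{|f|^2}\,dm\right|
\le10\,\delta^{-4}\int_\T|f\wedge h|\,dm .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\langle h,f\rangle/|f|^2$. After multiplying $h$ by a unimodular constant,
we may assume that $\int_\T u\,dm\ge0$. The functions $w=f\wedge h$ and
$v=f\wedge f'$ are analytic, and $|v|\le|f|\,|f'|$. By the quotient rule and
\eqref{lagrange},
\begin{equation}\label{du}
\pb u=\frac{\langle w,v\rangle}{|f|^4},\qquad
\p\pb u=\frac{\langle w',v\rangle}{|f|^4}
-\frac{2\langle w,v\rangle\langle f',f\rangle}{|f|^6}.
\end{equation}
Let $\e>0$ and $W=(|w|^2+\e)^{1/2}$. From \eqref{du} and the inequality between
the arithmetic and geometric means,
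\begin{equation}\label{ddu}
\delta^4|\p\pb u|\le|w'|\,|f'|+2|w|\,|f'|^2\le\frac{|w'|^2}{4W}+3W|f'|^2 .
\end{equation}
Each term on the right is dominated by a Laplacian. Indeed, since
$|\langle w',w\rangle|\le|w'|W$,
\[
\p\pb W=\frac{|w'|^2}{2W}-\frac{|\langle w',w\rangle|^2}{4W^3}
\ge\frac{|w'|^2}{4W},
\qquad
\p\pb\log W=\frac{|w'|^2}{2W^2}-\frac{|\langle w',w\rangle|^2}{2W^4}\ge0 .
\]
Also $\p\pb e^\psi=e^\psi(\p\pb\psi+|\p\psi|^2)$ for real $\psi$. The choice
$\psi=\log W+|f|^2$ gives
\[
\p\pb\bigl(We^{|f|^2}\bigr)\ge We^{|f|^2}|f'|^2\ge W|f'|^2 .
\]
Thus, by \eqref{ddu}, the positive function
\[
B=\delta^{-4}\,W\bigl(1+3e^{|f|^2}\bigr)
\]
satisfies $\p\pb B\ge|\p\pb u|$, and so $B-\re u$ is subharmonic in $\D$. It is
continuous on $\overline\D$, and it is positive at the origin because $u(0)=0$.
Its mean over $\T$ is therefore positive, that is,
\[
\int_\T u\,dm\le\int_\T B\,dm\le(1+3e)\,\delta^{-4}\int_\T W\,dm .
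\]
Let $\e\to0$ and note that $1+3e<10$.
\end{proof}

\subsection{The case $n=0$}\label{s2.3}
We show that \eqref{bezout} has an analytic solution with
\begin{equation}\label{M}
\|g\|_\infty\le M:=11\,\delta^{-4}.
\end{equation}
By Lemma \ref{limit} we may assume that $f$ is analytic near $\overline\D$.
Consider the subspace of $L^1(\ell^2)$ formed by the functions
\[
\xi=\lambda f+h,
\]
where $\lambda\in L^1$ is scalar and $h$ is an $\ell^2$-valued analytic polynomial
with $h(0)=0$. On $\T$ we have
\[
\lambda=\frac{\langle\xi,f\rangle}{|f|^2}-\frac{\langle h,f\rangle}{|f|^2},
\qquad |f\wedge h|=|f\wedge\xi|\le|\xi| ,
\]
so Lemma \ref{key} gives
\[
\left|\int_\T\lambda\,dm\right|\le(\delta^{-1}+10\,\delta^{-4})\|\xi\|_1
\le M\|\xi\|_1 .
\]
Hence $\xi\mapsto\int_\T\lambda\,dm$ is a well defined linear functional of norm
at most $M$. By the Hahn--Banach theorem and the duality
$L^1(\ell^2)^*=L^\infty(\ell^2)$, there is $g\in L^\infty(\ell^2)$ with
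$\|g\|_\infty\le M$ such that
\[
\int_\T g\cdot(\lambda f+h)\,dm=\int_\T\lambda\,dm
\qquad\text{for all }\lambda,\ h .
\]
Taking $\lambda=0$, we see that the negative Fourier coefficients of $g$ vanish,
so $g\in H^\infty(\ell^2)$. Taking $h=0$, we get $g\cdot f=1$ a.e.\ on $\T$, and
hence in $\D$.

\subsection{The case $n\ge1$}\label{s2.4}
By Section \ref{s2.3} there is $\gamma\in H^\infty(\ell^2)$ with
$\gamma\cdot f\equiv1$ and $\|\gamma\|_\infty\le M$. Put $t=1/(16M)$ and $r=1-2t$.
To keep track of the constants we use the equivalent norm
\[
N(F)=\sum_{j=0}^n\frac{t^j}{j!}\|F^{(j)}\|_\infty .
\]
It is submultiplicative by the Leibniz rule, both for the dot product and for
multiplication by scalar functions, and $\|F\|\le t^{-n}N(F)$.

Cauchy's estimates on discs of radius $2t$ give
$\|(\gamma_r)^{(j)}\|_\infty\le j!\,M(2t)^{-j}$, so
\[
N(\gamma_r)\le2M .
\]
Since $\|f'\|_\infty\le1$, we have $\|f_r-f\|_\infty\le2t$. The terms of
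$N(f_r-f)$ with $j\ge1$ add up to at most $t(\|f_r\|+\|f\|)\le2t$. Thus
$N(f_r-f)\le4t$. As $\gamma_r\cdot f_r\equiv1$, it follows that
\[
N(1-\gamma_r\cdot f)=N\bigl(\gamma_r\cdot(f_r-f)\bigr)\le8Mt=\tfrac12 .
\]
By the Neumann series, $\gamma_r\cdot f$ has an inverse in $\p^{-n}H^\infty$ of
$N$-norm at most $2$. Therefore $g=\gamma_r/(\gamma_r\cdot f)$ solves
\eqref{bezout}, and
\[
\|g\|\le t^{-n}N(g)\le4M(16M)^n\le(16M)^{n+1}.
\]
Together with \eqref{M}, this proves Theorem \ref{main}.\hfill\qed

\subsection{Remarks on the proof}

\begin{rem}
The subharmonic function $B$ is needed only for $n=0$. If $|f'|\le1$, the first
formula in \eqref{du} gives $|\pb u|\le\delta^{-3}|w|$. Since $h(0)=0$, the
function $u/z$ is smooth and $w/z$ is analytic. By Stokes' formula and the
subharmonicity of $|w/z|$,
\[
\left|\int_\T u\,dm\right|
=\left|\frac1\pi\iint_\D\frac{\pb u}{z}\,dxdy\right|
\le\delta^{-3}\int_\T|w|\,dm .
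\]
For $n\ge1$ this line can replace \eqref{keyineq}. It yields $M=2\delta^{-3}$,
and hence $\|g\|\le(32\,\delta^{-3})^{n+1}$.
\end{rem}

\begin{rem}
We have not tried to optimize the powers of $\delta$. Section \ref{s2.4} works
with any bound $M\ge1$ for $H^\infty(\ell^2)$. One can, for instance, use the
known bound $C\delta^{-2}\log(1/\delta)$ for $\delta\le1/2$ (see \cite{TW12} for
the statement).
\end{rem}

\section{Equality of the best estimates for $\p^{-n}A$, $\p^{-n}A_S$ and
$\p^{-n}H^\infty$}\label{s3}

For one of our algebras $\cA$ and $f\in\cA(\ell^2)$, let $c(\cA,f)$ be the infimum
of $\|g\|$ over all solutions $g\in\cA(\ell^2)$ of \eqref{bezout}. The best
estimate in the corona theorem for $\cA$ is
\[
C(\cA,\delta)=\sup\{c(\cA,f):\ f\in\cA(\ell^2),\ \|f\|\le1,\
|f|\ge\delta\text{ in }\D\}.
\]

\begin{theorem}\label{equal}
Let $n\ge0$ and let $S\subset\T$ be open, possibly $S=\T$. Then
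\begin{equation}\label{each}
c(\p^{-n}A_S,f)=c(\p^{-n}H^\infty,f)\qquad
\text{for every } f\in\p^{-n}A_S(\ell^2).
\end{equation}
Moreover, $C(\p^{-n}A_S,\delta)=C(\p^{-n}H^\infty,\delta)$ for $0<\delta\le1$.
\end{theorem}

We keep $f$ and the disc fixed, and modify only the highest derivative of a given
solution.

\subsection{An approximation lemma}

\begin{lemma}\label{glue}
Let $f\in A_S(\ell^2)$ with $\|f\|_\infty\le1$, and let
$\gamma\in H^\infty(\ell^2)$ be such that $\gamma\cdot f\in A_S$. For every $\e>0$
there is $\Gamma\in A_S(\ell^2)$ with
\[
\|\Gamma\|_\infty\le\|\gamma\|_\infty+\e,\qquad
\|\Gamma-\gamma\|_2\le\e,\qquad
\|(\Gamma-\gamma)\cdot f\|_\infty\le\e .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C^\infty(\T)$ and $d\in H^2(\ell^2)$. Then
$P_-(\chi d)=\sum_{k\ge1}\widehat\chi(-k)P_-(\overline z^{\,k}d)$, and
$P_-(\overline z^{\,k}d)$ is a trigonometric polynomial with at most $k$ terms,
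each of norm at most $\|d\|_2$. So $P_-(\chi d)$ is continuous, and
\begin{equation}\label{hankel}
\|P_-(\chi d)\|_\infty\le\|d\|_2\sum_{k\ge1}k\,|\widehat\chi(-k)| .
\end{equation}
As $r\to1$, we have $\|\gamma_r-\gamma\|_2\to0$. In addition,
\[
(\gamma_r-\gamma)\cdot f
=\bigl((\gamma\cdot f)_r-\gamma\cdot f\bigr)+\gamma_r\cdot(f-f_r)
\]
tends to $0$ uniformly on compact subsets of $S$, because $f$ and $\gamma\cdot f$
are continuous on $\D\cup S$.

Take a smooth, nonnegative, locally finite partition of unity $(\chi_j)_{j\ge1}$
on $S$, each $\chi_j$ having compact support in $S$. By the preceding paragraph we
can choose $r_j<1$ so that $d_j=\gamma_{r_j}-\gamma$ and $b_j=P_-(\chi_jd_j)$
satisfy
\begin{equation}\label{small}
\|d_j\|_2+\|b_j\|_\infty+\|\chi_j\,d_j\cdot f\|_\infty\le2^{-j}\e .
\end{equation}
Define
\[
\Gamma=\gamma+\sum_jP_+(\chi_jd_j)=\gamma+\sum_j(\chi_jd_j-b_j).
\]
By \eqref{small} the series converges in $H^2(\ell^2)$, we have
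$\|\Gamma-\gamma\|_2\le\e$, and $|(\Gamma-\gamma)\cdot f|\le\e$ a.e.\ on $\T$.
The function $b=\sum_jb_j$ is continuous on $\T$, with $\|b\|_\infty\le\e$, and
\[
\Gamma+b=\sum_j\chi_j\gamma_{r_j}\quad\text{a.e.\ on }S,\qquad
\Gamma+b=\gamma\quad\text{a.e.\ on }\T\setminus S .
\]
So the boundary values of $\Gamma$ are bounded by $\|\gamma\|_\infty+\e$, and they
agree a.e.\ on $S$ with a function continuous on $S$. Since $\Gamma$ is their
Poisson integral, it belongs to $A_S(\ell^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{equal}}
In \eqref{each} only the inequality ``$\le$'' needs proof, and by homogeneity we
may assume that $\|f\|\le1$. Let $g\in\p^{-n}H^\infty(\ell^2)$ solve
\eqref{bezout}, and put $\gamma=g^{(n)}$.

We first check that $\gamma\cdot f\in A_S$. This is clear for $n=0$. For $n\ge1$,
differentiating \eqref{bezout} gives
\[
\gamma\cdot f=-\sum_{j=0}^{n-1}\binom nj\,g^{(j)}\cdot f^{(n-j)},
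\]
and the functions $g^{(j)}$ with $j<n$ are Lipschitz, hence continuous on
$\overline\D$.

Given $\e>0$, take $\Gamma$ from Lemma \ref{glue}. Define
$G\in\p^{-n}A_S(\ell^2)$ by $G^{(n)}=\Gamma$ and $G^{(j)}(0)=g^{(j)}(0)$ for
$j<n$, and let $E=G-g$. We claim that
\begin{equation}\label{lower}
\|E^{(j)}\|_\infty\le2\e,\qquad 0\le j<n .
\end{equation}
Indeed, if $\Gamma-\gamma=\sum_{k\ge0} a_kz^k$, then the Cauchy--Schwarz
inequality gives $\|E^{(n-1)}\|_\infty\le\sum_k|a_k|/(k+1)\le2\e$. Further
integrations from the origin do not increase the supremum norm.

By \eqref{lower} and the bound on $\|\Gamma\|_\infty$, we have
$\|G\|\le\|g\|+6\e$. Next, expand the derivatives of $G\cdot f-1=E\cdot f$ of
order at most $n$ by the Leibniz rule. Every term either contains a factor
estimated in \eqref{lower}, or equals $(\Gamma-\gamma)\cdot f$. Hence
$\|G\cdot f-1\|\le K\e$, where $K$ depends only on $n$. For $\e<1/K$ the function
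$G\cdot f$ is thus invertible in $\p^{-n}A_S$, and
$G/(G\cdot f)\in\p^{-n}A_S(\ell^2)$ solves \eqref{bezout} with norm at most
\[
\frac{\|g\|+6\e}{1-K\e}.
\]
Letting $\e\to0$ proves \eqref{each}.

From \eqref{each} we get $C(\p^{-n}A_S,\delta)\le C(\p^{-n}H^\infty,\delta)$.
Conversely, let $f\in\p^{-n}H^\infty(\ell^2)$ satisfy $\|f\|\le1$ and
$|f|\ge\delta$. Every $f_r$ lies in $\p^{-n}A_S(\ell^2)$ and satisfies the same
two inequalities. So Lemma \ref{limit} applies with any
$K>C(\p^{-n}A_S,\delta)$, which gives the reverse inequality.\hfill\qed

\end{document}
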